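\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\isd}{\stackrel{d}{=}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Minimax values on Galton-Watson trees by inverse iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the limit theorems of Martin and Stasi\'nski for the value of a minimax game on a Galton-Watson tree. The value at depth $2n$ has the law of $g^n(U)$, where $U$ is a single uniform random variable and $g$ is a deterministic map. Each of the three scaling limits then comes from a telescoping sum or product along an orbit of $g$.

The argument also shows that the exponential scaling limit, as originally stated, can fail at the endpoints $0$ and $1$. For offspring distributions of finite mean it holds there exactly when $\E[M\log M]<\infty$, and otherwise it can be restored by changing the normalisation.

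We also give a direct proof of the criterion for endogeny.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the value of a two-player game on a random tree.

Take a Galton-Watson tree in which every node has at least one child, and cut it off at level $2n$, the root being at level $0$. Label the leaves with independent uniform random variables on $[0,1]$. Working towards the root, label each node at an odd level with the largest label among its children, and each node at an even level with the smallest. The label $W_{2n}$ of the root is the value of the game in which a minimiser and a maximiser take turns to step down the tree.

For regular trees, Pearl \cite{Pearl} proved that $W_{2n}$ tends to a constant, and Ali Khan, Devroye and Neininger \cite{ADN} found a continuous limit law for the fluctuations. Martin and Stasi\'nski \cite{MS} treated general offspring distributions. There the limit may have several atoms, and their main theorem describes three regimes for the fluctuations around an atom: exponential, polynomial and doubly exponential. Their proof works with rescaled distribution functions. It uses nine lemmas, which supply comparison functions, monotonicity in $n$, bounds on derivatives, and a duality between the two endpoints.

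Here we work with quantile functions instead. This represents all the $W_{2n}$ as points on one orbit of a deterministic map, started at a uniform point. Conditioning on an atom only restricts the starting point, and the limit theorems become statements about a monotone sequence of real numbers. None of the nine lemmas is needed, and the proofs use only calculus.

One part of the theorem in \cite{MS} is false as stated: the exponential regime requires an extra hypothesis when the atom is at $0$ or $1$. We prove the theorem with such a hypothesis, which is necessary and sufficient when the offspring mean is finite. (Statements and numbering from \cite{MS} refer to the arXiv version of June 2018.)

The limit theorems are stated below. Section \ref{sec:examples} discusses the endpoints and gives counterexamples, and Section \ref{sec:endogeny} states the endogeny criterion. The whole proof of the limit theorems is in Section \ref{sec:proofs}. The supplementary results are proved in Sections \ref{sec:endpoint_proof} and \ref{sec:endogeny_proof}.

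We first record where the ingredients come from. The three calculations along an orbit are real-variable forms of classical arguments in iteration theory, associated with Koenigs \cite{Koenigs}, with Leau and Fatou, and with B\"ottcher; see Szekeres \cite{Szekeres}, de Bruijn \cite[Chapter 8]{deBruijn} and Milnor \cite{Milnor}. Seneta \cite{Seneta68} used iterates of an inverse function to normalise supercritical branching processes. Our endpoint result parallels the theorems of Kesten and Stigum \cite{KS} and of Seneta and Heyde \cite{Seneta68,Heyde}, and its proof uses a ratio argument of Kuczma \cite{Kuczma} (see also \cite{Seneta69}). What we add is the reduction of the minimax theorem to these calculations, and the correction at the endpoints.

Among other work on the model, Alsmeyer and Meiners \cite{AM} showed that the limiting distribution function of \cite{ADN} extends to an entire function. Related games are studied by Holroyd and Martin \cite{HM}, on trees that may have leaves at any level, and by Angel, Ray and Spinka \cite{ARS}, with random payoffs on the edges.

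\subsection{Main results}

Let $M$ have the offspring distribution, with $p_k=\P(M=k)$ for $k\geq1$, and put
\[
G(t)=\sum_{k\geq1}p_kt^k,\qquad R=1-G,\qquad f=R\circ R.
\]
The map $f$ is an increasing homeomorphism of $[0,1]$. It is analytic on $(0,1)$, where
\begin{equation}\label{eq:fprime}
f'(t)=G'(t)\,G'(R(t))>0.
\end{equation}
We write $g$ for its inverse, and $f^n$, $g^n$ for iterates. Derivatives at $0$ and $1$ are one-sided.

A fixed point $q<1$ of $f$ is \textit{unstable from the right} if $\lim_{\epsilon\downarrow0}\lim_{n\to\infty}f^n(q+\epsilon)>q$. In that case let $q_+=\inf\{t>q:f(t)=t\}$, and for every other fixed point let $q_+=q$. Instability from the left and the point $q_-$ are defined symmetrically. Let $Q$ consist of the fixed points that are unstable from one side or both.

\begin{theorem}[{\cite[Theorem 1.2]{MS}}]\label{thm:unscaled}
The sequence $W_{2n}$ has a limit $W$ in distribution.
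\begin{itemize}
\item[(a)] When $f$ is the identity, every $W_{2n}$ is uniform on $[0,1]$.
\item[(b)] In all other cases $W$ is discrete, its set of atoms is $Q$, and $\P(W=q)=q_+-q_-$ for $q\in Q$.
\end{itemize}
\end{theorem}

The fluctuations around $q\in Q$ are governed by $\xi=f'(q)$. For finite $\xi$, set
\[
\omega(\epsilon)=\sup\{|f'(t)-\xi|:\ t\in(0,1),\ |t-q|\leq\epsilon\}.
\]
At an endpoint we will need the Dini condition
\begin{equation}\label{eq:dini}
\int_0^{\epsilon_0}\frac{\omega(\epsilon)}{\epsilon}\,d\epsilon<\infty\quad\text{for some }\epsilon_0>0.
\end{equation}
It holds whenever $f$ is twice differentiable at $q$, since then $\omega(\epsilon)=O(\epsilon)$. In particular it is automatic for $q\in(0,1)$.

\begin{theorem}[{\cite[Theorem 1.3]{MS}}, corrected]\label{thm:rescaled}
Suppose $f$ is not the identity, and let $q\in Q$ and $\xi=f'(q)$. The following limits hold in distribution as $n\to\infty$, with $W_{2n}$ conditioned to lie in $[q_-,q_+]$.
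\begin{itemize}
\item[(a)] Let $1<\xi<\infty$, and if $q\in\{0,1\}$ assume \eqref{eq:dini}. Then $\xi^n(W_{2n}-q)$ converges to a random variable whose distribution function is continuous.

\item[(b)] Let $\xi=1$, and suppose that for some $k\geq2$ we have $f^{(k)}(q)\neq0$ and $f^{(i)}(q)=0$ for $1<i<k$. Then
\[
n^{\frac1{k-1}}(W_{2n}-q)\to
\begin{cases}
a&\text{with probability }\frac{q_+-q}{q_+-q_-},\\[2pt]
-a&\text{with probability }\frac{q-q_-}{q_+-q_-},
\end{cases}
\]
where $a=\big(k(k-2)!/|f^{(k)}(q)|\big)^{\frac1{k-1}}$.

\item[(c)] Let $\xi=\infty$. Then $q\in\{0,1\}$. Suppose also that
\begin{equation}\label{eq:tail}
\sum_{k=1}^nkp_k\sim cn^\rho\quad\text{for some $c>0$ and $\rho\in(0,1)$},
\end{equation}
and put $K=\min\{k:p_k>0\}$ and $\alpha=K(1-\rho)$. Then $\alpha<1$, and there is $C>0$ with $|f(t)-q|\sim C|t-q|^\alpha$ as $t\to q$. Furthermore $-\alpha^n\log|W_{2n}-q|$ converges to a random variable with values in $(0,\infty)$.
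\end{itemize}
\end{theorem}

This differs from the statement in \cite{MS} in two places. The absolute value in (b) is needed to put the limit on the correct side of $0$ when $f^{(k)}(q)<0$. The more substantial change is the endpoint hypothesis in (a), which we discuss next.

\section{Examples and discussion: the endpoints}\label{sec:examples}

In \cite{MS} the endpoint case of part (a) is handled by repeating the argument for interior points. That argument uses a Taylor expansion of $f$ at $q$ to order at least two, and when such derivatives exist \eqref{eq:dini} holds. So Theorem \ref{thm:rescaled}(a) covers every case to which that argument applies. However, $f$ need not be so smooth at an endpoint.

Write $\mu=\E M$. By \eqref{eq:fprime} we have $f'(0)=f'(1)=p_1\mu$, unless $p_1=0$ and $\mu=\infty$. Apart from that case, the next result describes exactly what happens when $1<\xi<\infty$.

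\begin{proposition}\label{prop:endpoints}
Let $q\in\{0,1\}$, and suppose that $p_1>0$ and $1<\xi=p_1\mu<\infty$. Condition $W_{2n}$ to lie in $[q_-,q_+]$.
\begin{itemize}
\item[(i)] If $\E[M\log M]<\infty$, then \eqref{eq:dini} holds, and so Theorem \ref{thm:rescaled}(a) applies.
\item[(ii)] If $\E[M\log M]=\infty$, then $\xi^n|W_{2n}-q|\to\infty$ in probability. However, there are constants $b_n>0$ with $b_{n+1}/b_n\to\xi$ such that $b_n(W_{2n}-q)$ converges in distribution to a limit with no atoms.
\end{itemize}
\end{proposition}

\begin{example}\label{ex:first}
Take $p_1=1/2$, $p_2=0$, and $p_k$ proportional to $(k\log k)^{-2}$ for $k\geq3$. Then $2<\mu<\infty$, so both endpoints lie in $Q$ and have $1<\xi<\infty$. Since $\E[M\log M]=\infty$, the conclusion of Theorem \ref{thm:rescaled}(a) fails at both.
\end{example}

\begin{example}
A hypothesis is also needed when $p_1=0$ and $\mu=\infty$. With $G$, $f$, $g$ and $\xi$ as in Example \ref{ex:first}, let $\tilde G(t)=1-\sqrt{1-G(t^2)}$. This is a composition of three probability generating functions, and $\tilde p_0=\tilde p_1=0$. We have $\tilde f(t)=\sqrt{f(t^2)}$, so $\tilde\xi=\tilde f'(0)=\sqrt\xi\in(1,\infty)$ and
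\[
\tilde\xi^{\,n}\tilde g^n(u)=\sqrt{\xi^ng^n(u^2)}.
\]
By \eqref{eq:diverge} below, this tends to infinity for every $u$ between $0$ and the next fixed point of $\tilde f$. In view of \eqref{eq:quantile}, the conclusion of Theorem \ref{thm:rescaled}(a) again fails at $0$.
\end{example}

For $p_1=0$ and $\mu=\infty$ we prove that \eqref{eq:dini} is sufficient, but we do not claim that it is necessary. We leave open whether that case admits an exact criterion in terms of the tail of $M$.

\section{Endogeny}\label{sec:endogeny}

Let $x\in(0,1)$ be a fixed point of $f$. Suppose the nodes at level $2n$ receive independent labels, equal to $0$ with probability $x$ and to $1$ otherwise. Then the minimax rule produces labels of the same kind at each earlier even level. By consistency in $n$, this defines a labelling of the infinite tree. Following Aldous and Bandyopadhyay \cite{AB}, the labelling is called \textit{endogenous} if the label $X$ of the root is almost surely a function of the tree.

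\begin{theorem}[{\cite[Theorem 3.1]{MS}}]\label{thm:endogeny}
Suppose $p_1<1$. The labelling is endogenous exactly when $f'(x)\leq1$.
\end{theorem}

The case $p_1=1$ has to be excluded, since the tree is then a deterministic path while $X$ is random. The proof in \cite{MS} appeals to the bivariate uniqueness theorem of \cite{AB,MSS}. In Section \ref{sec:endogeny_proof} we use the same recursion as \cite{MS}, together with the conditionally independent copies that underlie that theorem, and conclude directly.

\section{Proofs: the limit and its fluctuations}\label{sec:proofs}

Suppose that i.i.d.\ labels are each at most $t$ with probability $s$. The maximum of $M$ of them exceeds $t$ with probability $R(s)$. The minimum of an independent number $M$ of such maxima is therefore at most $t$ with probability $R(R(s))=f(s)$. By induction, $\P(W_{2n}\leq t)=f^n(t)$. Equivalently,
\begin{equation}\label{eq:quantile}
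W_{2n}\isd g^n(U),\qquad U\text{ uniform on }[0,1].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:unscaled}]
Part (a) is clear from \eqref{eq:quantile}. In case (b), analyticity shows that the fixed points of $f$ in $(0,1)$ are isolated. So $U$ almost surely lies in a \textit{gap}, that is, an open interval $(y,z)$ between consecutive fixed points.

On a gap, $f(t)-t$ has constant sign, so orbits of $f$ and $g$ are monotone and converge to its ends. If the sign is positive, then $f^n\to z$ and $g^n\to y$ on the gap, so $y$ is unstable from the right and $y_+=z$. If it is negative, then $f^n\to y$ and $g^n\to z$, so $z$ is unstable from the left and $z_-=y$. Every instability arises in this way: an orbit cannot cross a fixed point, so there is no instability from a side on which fixed points accumulate.

Hence the gaps are precisely the non-empty intervals among $(q_-,q)$ and $(q,q_+)$, for $q\in Q$, and on these two intervals $g^n\to q$. Thus $g^n(U)$ converges almost surely to a point of $Q$, which equals $q$ with probability $q_+-q_->0$.
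\end{proof}

We turn to Theorem \ref{thm:rescaled}. Fix $q\in Q$ and let $I=(q_-,q_+)\setminus\{q\}$. Since $g$ is an increasing bijection fixing $q_-$ and $q_+$, we have $g^n(U)\in[q_-,q_+]$ if and only if $U\in[q_-,q_+]$. So the conditioned $W_{2n}$ has the law of $g^n(U')$, where $U'$ is uniform on $I$. It therefore suffices to find the limit for each fixed starting point $u\in I$.

Write $u_n=g^n(u)$ and $d_n=d_n(u)=|u_n-q|$. By the proof above, $u_n$ stays on the same side of $q$ as $u$, and
\begin{equation}\label{eq:orbit}
d_n>0,\qquad d_n\downarrow0,\qquad d_{n-1}=|f(u_n)-q|.
\end{equation}

\subsection{Proof of Theorem \ref{thm:rescaled}(a): \texorpdfstring{$1<\xi<\infty$}{finite slope greater than 1}}

Fix $r\in(1/\xi,1)$. By \eqref{eq:orbit}, $d_n/d_{n-1}\to1/\xi$, so $d_n\leq r^n$ for large $n$.

Let $u$ and $v$ be distinct points of $I\cup\{q\}$, and write $v_n=g^n(v)$. The mean value theorem gives $v_{j-1}-u_{j-1}=f'(\theta_j)(v_j-u_j)$, with $\theta_j$ strictly between $u_j$ and $v_j$. Hence
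\begin{equation}\label{eq:product}
\xi^n(v_n-u_n)=(v-u)\prod_{j=1}^n\frac{\xi}{f'(\theta_j)}.
\end{equation}
For large $j$ we have $|\theta_j-q|\leq r^j$. As $\omega$ is non-decreasing, it follows that
\[
|f'(\theta_j)-\xi|\leq\omega(r^j)\leq\frac1{\log(1/r)}\int_{r^j}^{r^{j-1}}\frac{\omega(\epsilon)}{\epsilon}\,d\epsilon,
\]
which is summable by \eqref{eq:dini}. So the product in \eqref{eq:product} converges to a limit in $(0,\infty)$.

Taking $u=q$ shows that $\phi(v)=\lim_n\xi^n(v_n-q)$ exists and is finite for every $v\in I$. Taking $u<v$ in $I$ shows that $\phi(u)<\phi(v)$. The limit $\phi(U')$ therefore has no atoms. \qed

\subsection{Proof of Theorem \ref{thm:rescaled}(b): \texorpdfstring{$\xi=1$}{slope 1}}

Put $\beta=|f^{(k)}(q)|/k!$. By Taylor's theorem, $d_{n-1}-d_n=|f(u_n)-u_n|\sim\beta d_n^k$. Therefore
\[
d_n^{1-k}-d_{n-1}^{1-k}
=d_n^{1-k}\Big[1-\big(1+(\beta+o(1))d_n^{k-1}\big)^{1-k}\Big]\to(k-1)\beta.
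\]
Summing gives $d_n^{1-k}\sim(k-1)\beta n$, that is,
\[
n^{\frac1{k-1}}d_n\to\big((k-1)\beta\big)^{-\frac1{k-1}}=a.
\]
The sign of $u_n-q$ is that of $u-q$, and $\P(U'>q)=(q_+-q)/(q_+-q_-)$. \qed

\subsection{Proof of Theorem \ref{thm:rescaled}(c): \texorpdfstring{$\xi=\infty$}{infinite slope}}

Since $f'$ is finite on $(0,1)$, we have $q\in\{0,1\}$. To find the behaviour of $f$ there, compare the two power series
\[
\frac{G'(s)}{1-s}=\sum_{n\geq0}\Big(\sum_{k\leq n+1}kp_k\Big)s^n,
\qquad
\frac1{(1-s)^{1+\rho}}=\sum_{n\geq0}\binom{n+\rho}{n}s^n.
\]
By \eqref{eq:tail} and $\binom{n+\rho}{n}\sim n^\rho/\Gamma(1+\rho)$, the ratio of their coefficients tends to $c\,\Gamma(1+\rho)$. The coefficients are non-negative and both sums diverge as $s\uparrow1$, so the ratio of the sums has the same limit. Integrating $G'$ from $s$ to $1$ then gives $R(s)\sim B(1-s)^{1-\rho}$ as $s\uparrow1$, with $B=c\,\Gamma(1+\rho)/(1-\rho)$. Also $G(s)\sim p_Ks^K$ as $s\downarrow0$. Composing these,
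\begin{align*}
f(t)=R(1-G(t))&\sim Bp_K^{1-\rho}\,t^\alpha&&\text{as }t\downarrow0,\\
1-f(t)=G(R(t))&\sim p_KB^K(1-t)^\alpha&&\text{as }t\uparrow1.
\end{align*}
So $|f(t)-q|\sim C|t-q|^\alpha$, and $\xi=\infty$ forces $\alpha<1$.

Now let $L_n=-\log d_n$, so that $L_n\to\infty$. By \eqref{eq:orbit}, $d_{n-1}\sim Cd_n^\alpha$, so there is $D=D(u)<\infty$ with $|\alpha L_n-L_{n-1}|\leq D$ for all $n\geq1$. Thus
\[
|\alpha^nL_n-\alpha^{n-1}L_{n-1}|\leq D\alpha^{n-1},
\]
and $\alpha^nL_n$ converges to a finite limit. Summing the same bound over $n>m$ shows that the limit is at least $\alpha^m\big(L_m-D/(1-\alpha)\big)$, which is positive for large $m$. \qed

\section{Proof of the endpoint result}\label{sec:endpoint_proof}

We keep the notation of Section \ref{sec:proofs}.

\begin{proof}[Proof of Proposition \ref{prop:endpoints}]
The function $\Delta(\delta)=\mu-G'(1-\delta)$ is non-negative and non-decreasing, and
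\begin{equation}\label{eq:harmonic}
\int_0^1\frac{\Delta(\delta)}{\delta}\,d\delta
=\sum_kkp_k\int_0^1\frac{1-(1-\delta)^{k-1}}{\delta}\,d\delta
=\sum_kkp_k\sum_{i=1}^{k-1}\frac1i.
\end{equation}
This is finite exactly when $\E[M\log M]<\infty$.

Let $\epsilon=|t-q|$ be small. One of the numbers $t$ and $R(t)$ is $O(\epsilon)$, and the other equals $1-\delta$ with $p_1\epsilon\leq\delta\leq\epsilon$. Indeed, for $q=0$ we have $\delta=G(t)$, and for $q=1$ we have $\delta=\epsilon$ and $R(t)\leq\mu\epsilon$. Since $G'(s)=p_1+O(s)$ near $0$, \eqref{eq:fprime} gives
\begin{equation}\label{eq:near}
f'(t)=\xi-p_1\Delta(\delta)+O(\epsilon).
\end{equation}
Hence $\omega(\epsilon)\leq p_1\Delta(\epsilon)+O(\epsilon)$, and (i) follows from \eqref{eq:harmonic}.

For (ii), fix $0<s<1/\xi<r<1$ and apply the identity \eqref{eq:product} with $u\in I$ and $v=g(u)$. Now $\theta_j$ lies between $u_j$ and $u_{j+1}$, so $s^j\leq|\theta_j-q|\leq r^j$ for large $j$. By \eqref{eq:near},
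\[
f'(\theta_j)/\xi\leq1-\Delta(p_1s^j)/\mu+O(r^j).
\]
The integral \eqref{eq:harmonic} diverges and $\Delta$ is monotone, so $\sum_j\Delta(p_1s^j)=\infty$. Therefore $\prod_{j\leq n}\big(f'(\theta_j)/\xi\big)\to0$, and
\begin{equation}\label{eq:diverge}
\xi^nd_n\geq\xi^n|u_{n+1}-u_n|\to\infty\quad\text{for every }u\in I.
\end{equation}

It remains to find $b_n$. Since $\E M^2=\infty$, we have $G''(t)\to\infty$ as $t\uparrow1$. So
\[
f''(t)=G''(t)G'(R(t))-G'(t)^2G''(R(t))
\]
tends to $-\infty$ at $0$ and to $+\infty$ at $1$. Near $q$, then, $|f(t)-q|$ is a concave function of $|t-q|$, and $\lambda(t)=|f(t)-q|/|t-q|$ decreases as $t$ moves away from $q$.

Take $u,v\in I$ with $u$ closer to $q$ than $v$. For large $n$,
\[
\frac{d_n(u)}{d_n(v)}=\frac{\lambda(v_n)}{\lambda(u_n)}\cdot\frac{d_{n-1}(u)}{d_{n-1}(v)}\leq\frac{d_{n-1}(u)}{d_{n-1}(v)}<1.
\]
If $m$ is chosen with $d_m(v)\leq d_0(u)$, then also $d_n(u)/d_n(v)\geq d_{n+m}(v)/d_n(v)\to\xi^{-m}$. So the ratio converges to a limit in $(0,1)$. Now fix $w\in I$ and put $b_n=1/d_n(w)$. Then $b_{n+1}/b_n\to\xi$, and $b_n(u_n-q)$ converges to a finite, strictly increasing function of $u\in I$. Evaluating it at $U'$ gives a limit with no atoms.
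\end{proof}

\section{Proof of the endogeny criterion}\label{sec:endogeny_proof}

\begin{proof}[Proof of Theorem \ref{thm:endogeny}]
Let $P_n$ be the conditional probability that $X=0$, given the shape of the tree down to level $2n$. This is a bounded martingale with mean $x$, and its limit $P_\infty$ is the conditional probability given the whole tree. So $m_n=\E P_n^2$ is non-decreasing, with limit $m_\infty=\E P_\infty^2\leq x$. Equality holds exactly when $P_\infty\in\{0,1\}$ almost surely, which is endogeny.

Label the leaves of one tree of depth $2n$ twice, independently. Then $m_n$ is the probability that the root receives $0$ both times. In a tree of depth $2n+2$, a node at level $1$ receives $0$ in a given labelling with probability $G(x)$, and in both with probability $G(m_n)$. So it receives $1$ in both with probability $1-2G(x)+G(m_n)$. The root receives $1$ in both exactly when all its children do, and this event has probability $1-2x+m_{n+1}$. Hence $m_0=x^2$ and $m_{n+1}=H(m_n)$, where
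\[
H(m)=2x-1+G\big(1-2G(x)+G(m)\big).
\]
On $[x^2,x]$ the function $H$ is continuous and strictly increasing, and it is strictly convex because $p_1<1$. Also $H(x)=x$ and $H'(x)=f'(x)$. In particular $m_n<x$ for all $n$.

If $f'(x)\leq1$, then $H(m)>m$ for $m<x$, so the fixed point $m_\infty$ equals $x$. If $f'(x)>1$, then $H(m)<m$ on some interval $(x-\epsilon,x)$. The non-decreasing sequence $m_n$ cannot enter that interval, so $m_\infty<x$.
\end{proof}

\end{document}
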